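\documentclass{llncs}
\usepackage{fullpage,amsmath,amssymb}
\newcommand{\dist}{\mbox{\bf dist}}
\newcommand{\Hub}{\mathit{Hub}}
\newcommand{\Nm}{\mathrm{Nm}}
\newcommand{\key}{\mathit{key}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\E}{\mathop{\mathbb E}}
\def\Proof{\par\noindent{\bf Proof:~}}
\def\QED{\quad\rule{4pt}{8pt}\par\medskip}

\begin{document}
\title{Tradeoffs and Lower Bounds for Distance Oracles and Spanners\\ in Vertex-Labeled Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
Let $G$ be an undirected weighted graph whose $n$ vertices carry $\ell$ labels. A vertex-label distance oracle estimates the distance from a given vertex to the nearest vertex with a given label. Two results are known for size $O(kn\ell^{1/k})$: stretch $4k-5$ with query time $O(k)$ or less [Chechik, ESA 2012; Probst, ESA 2018], and stretch $2k-1$ with query time $O(\ell^{1/k}\log n)$ [Neiman and Spector, SWAT 2026].

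We give an oracle of stretch $2k-1$, size $O(kns)$ and worst-case query time $O(kt)$ whenever $1\le t\le s$ and $s^{\lfloor k/2\rfloor+1}t^{\lceil k/2\rceil-1}\ge \ell$. This reduces the query time at stretch $2k-1$ to $O(k\ell^{1/k})$, and reduces it by a polynomial factor at every odd stretch between the two known ones. For fixed $k$, the tradeoff is optimal up to logarithmic factors among oracles that answer through a stored hub.

We then ask whether stretch $2k-1$ is possible with fast queries. We prove that any oracle of size $n^{1+o(1)}\ell^{1/k}$, query time $n^{o(1)}$ and stretch below $4k-5$ would give a polynomial improvement for hyperplane emptiness queries in constant dimension, beyond a lower bound known for geometric data structures.

Finally, we construct vertex-label spanners with stretch $2k-1$ and $O(n\ell^{1/k})$ edges, which is the bound that Chechik asked for. For $\ell\le n^{1/3}$ we prove a matching lower bound, for both spanners and oracles, without the girth conjecture.
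\end{abstract}

\section{Introduction}

A \emph{distance oracle} replaces a graph $G=(V,E)$ by a small data structure from which distances can be estimated quickly. Our graphs are undirected, with $n$ vertices, $m$ edges and positive edge weights $\omega$. We write $\dist(u,v)$ for distance in $G$ and $\dist(u,v,H)$ for distance in a subgraph $H$. An oracle has \emph{stretch} $\alpha$ if its answer always lies between the true distance and $\alpha$ times that distance. Sizes are counted in words of $\Theta(\log n)$ bits, and a distance is assumed to fit in a word. Thorup and Zwick \cite{TZ} obtained stretch $2k-1$ with size $O(kn^{1+1/k})$ and query time $O(k)$. Their size is essentially optimal if Erd\H{o}s's girth conjecture holds.

In a \emph{vertex-labeled} graph, every vertex $v$ has a label $\lambda(v)$ from a set $L$ of size $\ell$. A query $(v,\lambda)$ asks for $\dist(v,\lambda)$, the distance from $v$ to the nearest vertex labeled $\lambda$. Hermelin, Levy, Weimann and Yuster \cite{HLWY} introduced oracles for these queries. Chechik \cite{Ch} obtained size $O(kn\ell^{1/k})$ with stretch $4k-5$ and query time $O(k)$, and Probst \cite{Pr} lowered the query time to $O(\log k)$. Recently, Neiman and Spector \cite{NS} reached stretch $2k-1$ with the same size, but with query time $O(\ell^{1/k}\log n)$.

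Our first result improves the latter query time and covers the range between the two stretch values.

\begin{theorem}\label{thm:oracle}
Let $k\ge2$ be an integer, and let $1\le t\le s$ satisfy
$$s^{\lfloor k/2\rfloor+1}\;t^{\lceil k/2\rceil-1}\ \ge\ \ell .$$
A vertex-label distance oracle with stretch $2k-1$, size $O(kns)$ and worst-case query time $O(kt)$ can be constructed in expected time $\tilde O((m+n)(\ell+ks))$.
\end{theorem}

Taking $t=1$ and replacing $k$ by $2k-2$ gives Chechik's stretch, size and query time. Taking $t=s=\ell^{1/k}$ gives stretch $2k-1$ with query time $O(k\ell^{1/k})$, which does not depend on $n$. In between, the gain is polynomial. For example, size $O(kn\ell^{1/k})$ allows stretch $4k-7$ with query time $O(k\ell^{1/(k(k-2))})$ for $k\ge3$, whereas \cite{NS} needs time $O(\ell^{1/(2k-3)}\log n)$ for this stretch. For size $O(n\ell^{1/5})$ the query times compare as follows.
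\begin{center}
\begin{tabular}{l|c|c|c|c}
stretch & $9$ & $11$ & $13$ & $15$\\ \hline
previously \cite{Ch,NS}\ \ & \ $\ell^{1/5}\log n$\ \ & \ $\ell^{1/6}\log n$\ \ & \ $\ell^{1/7}\log n$\ \ & \ $O(1)$\\
Theorem~\ref{thm:oracle} & $\ell^{1/5}$ & $\ell^{1/10}$ & $\ell^{1/15}$ & \ $O(1)$
\end{tabular}
\end{center}

The result one would most like is stretch $2k-1$, size $O(kn\ell^{1/k})$ and query time $O(k)$, all at once. We show that this, and even any improvement on $4k-5$ with fast queries, runs into a barrier from computational geometry.

In the \emph{hyperplane emptiness} problem we store $N$ points of $\mathbb Z^d$, where $d$ is a constant, and a query asks whether a given hyperplane contains one of them. Coordinates and coefficients are integers with $O(\log N)$ bits. Space $O(N^d)$ suffices for query time $O(\log N)$ \cite{Cz}. Erickson \cite{Er} proved that in the partition graph model, over the reals, space $S$ and query time $Q$ satisfy $SQ^d=\Omega((N/\log N)^{d-(d-1)/(d+1)})$. In that model, query time $N^{o(1)}$ therefore needs space at least $N^{d-1}$.

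\begin{theorem}\label{thm:fast}
Fix $k\ge2$, $\alpha<4k-1$ and $0<\epsilon\le1/k$. Suppose that every vertex-labeled graph has an oracle with stretch $\alpha$, size $n^{1+o(1)}\ell^{1/k-\epsilon}$ and query time $n^{o(1)}$. Then for every constant $c$ and all sufficiently large $d$, hyperplane emptiness in dimension $d$ can be solved with space $O(N^{d-c})$ and query time $N^{o(1)}$.
\end{theorem}

We call the assumption that this conclusion is false the \emph{hyperplane hypothesis}. Apply Theorem~\ref{thm:fast} with $k-1$ in place of $k$. Under the hypothesis, for every $k\ge3$, \emph{the best stretch for size $n^{1+o(1)}\ell^{1/k}$ and query time $n^{o(1)}$ is exactly $4k-5$.}

Our other lower bounds are unconditional. The first holds for any query time. It shows that, unlike for ordinary oracles, the girth conjecture is not needed to prove the size bound for stretch $2k-1$.

\begin{theorem}\label{thm:size}
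Let $k\ge1$, $\ell\ge2^k+2$ and $n\ge\ell^3$. Any vertex-label distance oracle with stretch less than $2k+1$ uses $\Omega(n\ell^{1/k})$ bits on some unweighted graph with $n$ vertices and at most $\ell$ labels.
\end{theorem}

The second covers the whole tradeoff in a restricted model. A \emph{hub oracle} consists of a list $\Hub(v)\subseteq V$ for each vertex and a table $T\subseteq V\times L$. It answers the query $(v,\lambda)$ with
\begin{equation}\label{eq:hub}
\min\{\dist(v,h)+\dist(h,\lambda)\ :\ h\in\Hub(v),\ (h,\lambda)\in T\}.
\end{equation}
Our oracle has this form. So do the distance-reporting oracles of \cite{Ch,NS}, except that they may store upper bounds on $\dist(h,\lambda)$. Kadria and Roditty \cite{KR26} study a similar model for ordinary oracles.

\begin{theorem}\label{thm:hub}
Fix $k\ge2$ and $\alpha<2k+1$, and let $t\le s$ be powers of two with $s\ge2$. There is a graph with $n=s^{O(1)}$ vertices and $\ell=O(s^{\lfloor k/2\rfloor+1}t^{\lceil k/2\rceil-1}\log^k s)$ labels on which every hub oracle with stretch $\alpha$ and lists of size at most $t$ has $|T|\ge ns/3$.
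\end{theorem}

Chechik \cite{Ch} also introduced the subgraph version of the problem. A subgraph $H$ is a \emph{vertex-label $\alpha$-spanner} if $\dist(v,\lambda,H)\le\alpha\cdot\dist(v,\lambda)$ for all $v$ and $\lambda$. She obtained stretch $(4k+1)(1+\epsilon)$ with $O(n\ell^{1/k}\log n\log\Delta)$ edges, where $\Delta$ is the normalized diameter, and named stretch $2k-1$ with $O(n\ell^{1/k})$ edges as the goal. We reach this goal and show that it is optimal.

\begin{theorem}\label{thm:spanner}
For every $k\ge1$, a vertex-label $(2k-1)$-spanner with at most $n(2\ell^{1/k}+1)$ edges can be constructed deterministically in polynomial time. For $\ell\ge2^k+2$ and $n\ge\ell^3$, there is a graph on which stretch less than $2k+1$ requires $\Omega(n\ell^{1/k})$ edges.
\end{theorem}

These results have limits. The hyperplane hypothesis is unproved for the word RAM, and we do not derive it from a standard fine-grained conjecture. For polynomial query time, we prove the tradeoff optimal only among hub oracles. All our lower bounds use graphs in which $\ell$ is polynomially smaller than $n$. We have not optimized the factors of $k$ in Theorem~\ref{thm:oracle}, and for $t=1$ Probst's query is faster.

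Section~\ref{sec:oracle} proves Theorem~\ref{thm:oracle}, and Section~\ref{sec:fast}, which is the most involved, proves Theorem~\ref{thm:fast}. Section~\ref{sec:uncond} contains the unconditional lower bounds. Section~\ref{sec:spanner} gives the spanner construction.

\section{Vertex-Label Distance Oracles with Adjustable Query Time}\label{sec:oracle}

In this section we prove Theorem~\ref{thm:oracle}. We use the hierarchy of Thorup and Zwick \cite{TZ}, with the full table for the top level from \cite{Ch} and the scan of a bunch from \cite{NS}. Tradeoffs against query time for ordinary oracles appear in \cite{KR25}.

There are two new ingredients. First, only every second level has to be scanned, so those levels get their own sampling rate. Second, vertices whose scans are too long are passed to a later and cheaper phase. This makes the query bound hold in the worst case without a logarithmic loss.

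\subsection{The Data Structure}

We build a hub oracle. Each hub in $\Hub(v)$ is stored with its distance from $v$. The pairs $(h,\lambda)\in T$ are stored with the values $\dist(h,\lambda)$ in one perfect hash table \cite{FKS}.

The construction runs in phases $j=0,1,\dots$, as long as $2^{kj}<\ell$. Phase $j$ receives the set $U_j$ of vertices that have no list yet. We have $U_0=V$, and we will maintain $|U_j|\le n2^{-kj}$. Put $s_j=s2^{-j}$. The assumptions on $s$ and $t$ give $s\ge\ell^{1/k}$, so $s_j>1$.

Phase $j$ samples sets $A_0\supseteq\dots\supseteq A_{k-1}$, where $A_{i+1}$ keeps each vertex of $A_i$ independently with probability $q_i$.
\begin{itemize}
\item If $k$ is odd, then $A_0=U_j$. If $k$ is even, then $A_0=V$ and $q_0=2^{-(k-1)j}/s$.
\item A level $0\le i\le k-2$ with $k-i$ odd is a \emph{lookup level}, and has $q_i=1/s_j$.
\item A level $1\le i\le k-2$ with $k-i$ even is a \emph{scan level}, and has $q_i=1/t$.
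\end{itemize}
For $x\in V$, let $p_i(x)$ be a vertex of $A_i$ nearest to $x$, if one is reachable. For $i\le k-2$ let
$$B_i(x)=\{w\in A_i:\dist(x,w)<\dist(x,A_{i+1})\},$$
where $\dist(x,\emptyset)=\infty$. The phase adds the following pairs to $T$.
\begin{description}
\item[(1)] If $k$ is even, $(v,\lambda(w))$ for all $v\in U_j$ and $w\in B_0(v)$.
\item[(2)] For each lookup level $i$, $(w,\lambda(u))$ for all $u\in V$ and $w\in B_i(u)$.
\item[(3)] For each scan level $i$, $(p_i(u),\lambda(u))$ for all $u\in V$.
\item[(4)] All pairs in $A_{k-1}\times L$.
\end{description}
Call $v\in U_j$ \emph{good} if the sum of $|B_i(v)|$ over the scan levels is less than $M=\lceil 8kt\rceil$. For a good vertex, $\Hub(v)$ consists of $v$, its pivots $p_i(v)$, and the sets $B_i(v)$ of the scan levels. The other vertices of $U_j$ form $U_{j+1}$.

\begin{lemma}\label{lem:entries}
The expected number of pairs added in phase $j$ is at most $3kns_j$.
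\end{lemma}
\Proof
Given $A_i$, flip the coins of its vertices in order of distance from $x$. Every vertex of $B_i(x)$ comes before the first success, so $\E|B_i(x)|\le1/q_i$. Thus (1) contributes at most $|U_j|/q_0\le ns_j$ in expectation, and each of (2) and (3) contributes at most $kns_j$.

For either parity of $k$ we have $\E|A_1|\le n2^{-(k-1)j}/s$. Among the levels $1,\dots,k-2$ there are $\lfloor k/2\rfloor-1$ lookup levels and $\lceil k/2\rceil-1$ scan levels. Hence (4) contributes
$$\ell\cdot\E|A_{k-1}|\le\frac{\ell\, n\,2^{-\lceil k/2\rceil j}}{s^{\lfloor k/2\rfloor}t^{\lceil k/2\rceil-1}}\le ns_j .$$
The total is at most $(2k+2)ns_j\le3kns_j$.
\QED

\begin{lemma}\label{lem:good}
A vertex $v\in U_j$ is good with probability at least $1-2^{-k-2}$.
\end{lemma}
\Proof
At each scan level, flip the coins in order of distance from $v$ until the first success, using dummy coins if the vertices run out. Concatenate these flips and extend them to an infinite sequence of independent trials with success probability $1/t$. If $v$ is not good, the number $Z$ of successes in the first $M$ trials is less than $k$. We have
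$$\Pr[Z<k]\le2^k\E[2^{-Z}]=2^k(1-1/(2t))^M\le2^ke^{-4k}\le2^{-k-2}.$$
\QED

By Markov's inequality, with probability at least $1/2$ the phase adds at most $12kns_j$ pairs and also $|U_{j+1}|\le2^{-k}|U_j|$. We redo the phase until both conditions hold.

At most $n/\ell$ vertices remain after the last phase. Each such $v$ gets $\Hub(v)=\{v\}$, and we add $\{v\}\times L$ to $T$. Altogether $|T|\le n+\sum_j12kns_j=O(kns)$. Every list has size $O(kt)$, and $t\le s$, so the oracle has size $O(kns)$.

\subsection{Vertex-Label Queries}

A query evaluates (\ref{eq:hub}) with one table lookup per hub, in time $O(kt)$. By the triangle inequality, the answer is at least $\dist(v,\lambda)$.

\begin{lemma}
The answer is at most $(2k-1)\dist(v,\lambda)$.
\end{lemma}
\Proof
Vertices left after the last phase get exact answers. So let $v$ be good in phase $j$, and consider the sets of that phase. We may assume that $\delta=\dist(v,\lambda)$ is finite. Let $u$ be a $\lambda$-labeled vertex at distance $\delta$ from $v$.

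Put $x_i=v$ if $k-i$ is odd and $x_i=u$ otherwise. Then $x_0\in A_0$. Let $i\le k-1$ be the largest index with $\dist(x_i,A_i)\le i\delta$, and let $w=p_i(x_i)$. If $i\le k-2$, then
$$\dist(x_{i+1},w)\le(i+1)\delta<\dist(x_{i+1},A_{i+1}),$$
so $w\in B_i(x_{i+1})$.

If $i=0$ and $k$ is even, then $u\in B_0(v)$. In this case $(v,\lambda)\in T$ by (1), and the answer is exact. In the other cases we claim that $w\in\Hub(v)$ and $(w,\lambda)\in T$.
\begin{itemize}
\item At a lookup level, $w=p_i(v)\in B_i(u)$, and (2) applies.
\item At a scan level, $w=p_i(u)\in B_i(v)$, and (3) applies.
\item For $i=k-1$, we have $w=p_{k-1}(v)$, and (4) applies.
\end{itemize}
The answer is therefore at most $\dist(v,w)+\dist(w,u)\le(2i+1)\delta\le(2k-1)\delta$.
\QED

\subsection{Construction Time}

One run of Dijkstra's algorithm per label gives all values $\dist(v,\lambda)$. One run per level gives the pivots. The pairs in (1) are those with $\dist(v,\lambda)<\dist(v,A_1)$, so they can be read off directly. At a lookup or scan level $i$, the cluster-growing procedure of \cite{TZ} computes all the sets $B_i(x)$ in expected time $\tilde O((m+n)/q_i)$, and $1/q_i\le s$. There are $O(\log\ell)$ phases, each attempted $O(1)$ times in expectation. This completes the proof of Theorem~\ref{thm:oracle}.

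\section{A Lower Bound for Fast Queries}\label{sec:fast}

In this section we prove Theorem~\ref{thm:fast}. As in the set intersection reductions of P\v{a}tra\c{s}cu and Roditty \cite{PR}, a query vertex will have a neighbor next to the queried label exactly when the answer is yes. The difficulty is to keep the label at distance $4k-1$ when the answer is no, while using few labels and only polynomially many vertices.

We do this with a group of triangular polynomial maps. Triangular systems \cite{LU} and field norms \cite{KRS} are both familiar tools in extremal graph constructions. Subsection~\ref{sub:maps} defines the maps, Subsection~\ref{sub:graph} builds the graph, and Subsection~\ref{sub:red} gives the reduction.

\subsection{The Maps}\label{sub:maps}

Let $r=k-1$, let $D$ be a constant to be chosen later, and let $p$ be a prime. Identify the field $K=\F_{p^D}$ with $\F_p^D$. The norm $\Nm:K\to\F_p$ is a polynomial of degree $D$ in the coordinates, and it vanishes only at $0$. For $z\in\F_p$ put $w_z=(1,z)\in\F_p^2$, and for $\xi=(\xi',\xi'')\in\F_p^2$ put $[w_z,\xi]=\xi''-z\xi'$. Thus $[w_z,w_{z'}]=z'-z$.

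A \emph{state} is a tuple $(u_1,\xi_1,\dots,u_r,\xi_r)$ in $\Sigma=(K\times\F_p^2)^r$. For $z,\beta\in\F_p$ and $y\in K$, define $f_{z,\beta,y}:\Sigma\to\Sigma$ as follows. From the current state compute
$$\phi_1=\beta,\qquad \phi_i=[w_z,\xi_{i-1}]\quad(2\le i\le r),$$
and then update all levels simultaneously by
$$u_i\mapsto u_i+\phi_iy,\qquad \xi_i\mapsto\xi_i+\bigl(\Nm(u_i+\phi_iy)-\Nm(u_i)\bigr)w_z .$$
Since $[w_z,w_z]=0$, the update does not change any $\phi_i$. It follows that
$$f_{z,\beta,y}\circ f_{z,\beta,y'}=f_{z,\beta,y+y'}.$$
Also $f_{z,\beta,0}$ is the identity, so these maps are permutations. If $\beta=0$, then $f_{z,\beta,y}$ fixes the zero state.

The state acts as a stack of depth $r$, which is enough to keep walks of up to $2r$ steps from returning to zero.

\begin{lemma}\label{lem:stack}
Let $1\le\mu\le2r$ and $f_i=f_{z_i,\beta_i,y_i}$ for $1\le i\le\mu$. Suppose that all $y_i$ are nonzero, that $z_i\ne z_{i+1}$ for $i<\mu$, and that $\beta_1$ and $\beta_\mu$ are nonzero. Then $f_\mu\circ\dots\circ f_1(0)\ne0$.
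\end{lemma}
\Proof
We claim that for $1\le i\le\min\{r,\mu\}$ the state $f_i\circ\dots\circ f_1(0)$ satisfies
\begin{equation}\label{eq:top}
u_i\ne0,\qquad \xi_i=\Nm(u_i)\,w_{z_i},\qquad (u_{i'},\xi_{i'})=0\ \mbox{ for all } i'>i .
\end{equation}
The proof is by induction on $i$ and uses no condition on $\beta_2,\dots,\beta_\mu$. Just before $f_i$ is applied, levels $i$ and higher are zero. Hence $\phi_{i'}=0$ for $i'>i$, and the levels above $i$ stay zero. Moreover, $\phi_i$ equals $\beta_1$ if $i=1$ and $\Nm(u_{i-1})(z_{i-1}-z_i)$ otherwise, so $\phi_i\ne0$. The new $u_i$ is $\phi_iy_i\neq 0$, and (\ref{eq:top}) follows.

Now suppose that $f_\mu\circ\dots\circ f_1(0)=0$, and let $i=\lceil\mu/2\rceil\le r$. Then
$$f_i\circ\dots\circ f_1(0)=f_{i+1}^{-1}\circ\dots\circ f_\mu^{-1}(0).$$
Inverting a map only negates its parameter $y$, and $\beta_\mu\ne0$, so the claim also applies to the $\mu-i$ maps on the right. If $\mu$ is odd, then $\mu-i<i$, so level $i$ is zero on the right but not on the left. If $\mu$ is even, then $\Nm(u_i)w_{z_i}=\Nm(u_i)w_{z_{i+1}}$ with $u_i\ne0$, which contradicts $z_i\ne z_{i+1}$.
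\QED

A \emph{type} is a triple $x=(z,a,\gamma)\in\F_p\times\F_p^D\times\F_p$. We call $z$ its \emph{slope}, and for $j\in\F_p^D$ we put $\beta_x(j)=a\cdot j+\gamma$. For $y\in K$ define a permutation of $K\times\F_p^D\times\Sigma$ by
$$F_{x,y}(u_0,j,\sigma)=\bigl(u_0+y,\ j,\ f_{z,\beta_x(j),y}(\sigma)\bigr).$$
Then $\Gamma_x=\{F_{x,y}:y\in K\}$ is a group of order $p^D$. The coordinate $u_0$ is there only to guarantee this order. Let $\Gamma$ be the group generated by all the $\Gamma_x$.

\begin{lemma}\label{lem:group}
There is a constant $C=C(r,D)$ with $|\Gamma|\le p^C$. Each element of $\Gamma$ can be described by $O(1)$ elements of $\F_p$ and evaluated with $O(1)$ field operations.
\end{lemma}
\Proof
Give weight $1$ to the coordinates of $u_0$ and $j$. For $i\ge1$, give weight $D^{i-1}$ to those of $u_i$ and weight $D^i$ to those of $\xi_i$. Every output coordinate of $F_{x,y}$ is a polynomial whose weighted degree is at most the weight of that coordinate. Composition preserves this property, and the generating set is closed under inverses. So every element of $\Gamma$ is given by a constant number of polynomials of degree at most $D^r$ in a constant number of variables.
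\QED

\subsection{The Graph}\label{sub:graph}

For $g\in\Gamma$ and $j\in\F_p^D$, let $\chi_j(g)\in\Sigma$ be the last component of $g(0,j,0)$. For fixed $j$, the element $g$ permutes $\Sigma$ independently of $u_0$. Therefore, if $f_1,\dots,f_\mu$ are the actions on $\Sigma$ of generators $F_1,\dots,F_\mu$ at this $j$, then
\begin{equation}\label{eq:color}
\chi_j(gF_1\cdots F_\mu)=\chi_j(g)\iff f_1\circ\dots\circ f_\mu(0)=0 .
\end{equation}
In particular, $\chi_j$ is constant on each coset $g\Gamma_x$ when $\beta_x(j)=0$.

Let $\mathcal X$ be a nonempty set of types. Suppose that every $g\in\Gamma$ is given a set $S_g\subseteq\mathcal X$ of types with distinct slopes. Fix $\eta>0$ with $\alpha(1+\eta)<4k-1$, and build the following graph.
\begin{itemize}
\item There is a vertex for each $g\in\Gamma$, and a \emph{coset vertex} for each pair $(x,g\Gamma_x)$ with $x\in\mathcal X$. These vertices all have one dummy label.
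\item For each $x\in S_g$, an edge of weight $1$ joins $g$ to $(x,g\Gamma_x)$.
\item For each coset vertex $(x,g\Gamma_x)$ and each $j$ with $\beta_x(j)=0$, a new leaf with label $(j,\chi_j(g))$ is attached to it by an edge of weight $\eta$.
\end{itemize}
There are $|\mathcal X||\Gamma|p^{-D}$ coset vertices, each with at most $p^D$ leaves. Hence
\begin{equation}\label{eq:counts}
n\le3|\mathcal X||\Gamma|,\qquad \ell\le p^D|\Sigma|+1\le p^{k(D+2)} .
\end{equation}

\begin{lemma}\label{lem:gap}
Let $\lambda=(j,\chi_j(g))$. If some $x\in S_g$ has $\beta_x(j)=0$, then $\dist(g,\lambda)\le1+\eta$. Otherwise $\dist(g,\lambda)\ge4k-1$.
\end{lemma}
\Proof
The first statement is immediate. For the second, take a shortest path from $g$ to a leaf labeled $\lambda$, if there is one. Before the leaf it visits
$$g=g_0,\ c_1,\ g_1,\ \dots,\ c_\nu,\ g_\nu,\ c_{\nu+1},$$
where $c_i$ is a coset vertex of some type $x_i$. We have $g_i=g_{i-1}F_{x_i,y_i}$ with $y_i\ne0$. The types $x_i$ and $x_{i+1}$ are different members of $S_{g_i}$, so their slopes differ. The label of the leaf gives $\beta_{x_{\nu+1}}(j)=0$ and $\chi_j(g_\nu)=\chi_j(g)$.

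Since $x_1\in S_g$, we have $\beta_{x_1}(j)\ne0$. Let $\mu$ be the last index with $\beta_{x_\mu}(j)\ne0$, so that $1\le\mu\le\nu$. The steps after $\mu$ do not change $\chi_j$, and hence $\chi_j(g_\mu)=\chi_j(g)$. By (\ref{eq:color}) and Lemma~\ref{lem:stack}, whose hypotheses are unchanged when the order of the maps is reversed, $\mu\ge2r+1$. The path therefore has length at least $2\nu+1\ge4r+3=4k-1$.
\QED

\subsection{The Reduction}\label{sub:red}

Given $c$, choose $D$ with $\epsilon kD\ge c+6$, and let $d\ge C+D$.

We first solve the problem modulo a prime $p\ge N$. The input consists of $a_0,\dots,a_{N-1}\in\F_p^d$, and a query $(h,h_0)\in\F_p^{d+1}$ asks whether $a_i\cdot h+h_0=0$ for some $i$. Split off the last $D$ coordinates, writing $a_i=(a_i',a_i'')$ and $h=(h',j)$. Let
$$\mathcal X=\{(i,a_i'',\gamma):0\le i<N,\ \gamma\in\F_p\},$$
so that $|\mathcal X|\le p^2$. To each of the $p^{d+1-D}$ \emph{prefixes} $(h',h_0)$ associate the set
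$$S(h',h_0)=\{(i,\ a_i'',\ a_i'\cdot h'+h_0):0\le i<N\}.$$
Its types have distinct slopes. The answer to the query is yes exactly when $\beta_x(j)=0$ for some $x\in S(h',h_0)$.

Divide the prefixes into $\lceil p^{d+1-D}/|\Gamma|\rceil\le2p^{d+1-D}/|\Gamma|$ batches of size at most $|\Gamma|$. Within a batch, assign the sets $S(h',h_0)$ to distinct elements of $\Gamma$, and give the empty set to any remaining elements. For each batch, build the graph of Subsection~\ref{sub:graph}, and store the assumed oracle together with a hash table of the labels that occur. Also store the descriptions of the elements of $\Gamma$.

To answer a query, find the batch and the element $g$ of its prefix, compute $\chi_j(g)$, and ask the oracle for the distance from $g$ to the label $(j,\chi_j(g))$. By Lemma~\ref{lem:gap}, the answer is yes exactly when this label occurs and the estimate is below $4k-1$. Each graph has $p^{O(1)}$ vertices, so the query takes time $p^{o(1)}$. By (\ref{eq:counts}), the graphs have $O(p^{d+3-D})$ vertices in total, and the total space is at most
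$$p^{d+3-D+o(1)}\cdot p^{(D+2)(1-\epsilon k)}\le p^{d+5-\epsilon kD+o(1)}\le p^{d-c-1+o(1)} .$$

It remains to pass from the integers to primes. If an integer hyperplane contains no input point, then each of the $N$ numbers $a_i\cdot h+h_0$ is nonzero and has absolute value $N^{O(1)}$. Each therefore has $O(1)$ prime factors that are at least $N$. Take the first $c'N$ primes that are at least $N$, for a large enough constant $c'$. They are all $O(N\log N)$, and at least half of them divide none of these $N$ numbers.

There are $N^{O(1)}$ possible queries. By random choice and a union bound, some set of $O(\log N)$ of these primes contains such a prime for every empty hyperplane. Build the above structure for each prime in the set, and answer yes when all the structures do. The space is $O(N^{d-c})$ and the query time is $N^{o(1)}$. This proves Theorem~\ref{thm:fast}.

\section{Unconditional Lower Bounds}\label{sec:uncond}

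In this section we prove Theorems~\ref{thm:size} and~\ref{thm:hub} and the lower bound of Theorem~\ref{thm:spanner}. All three use one family of graphs. Obtaining large girth from $2\times2$ matrices goes back to Margulis \cite{Ma}. The additional observation here is that a single column of the matrix, taken up to scaling, already separates nearby vertices.

\begin{lemma}\label{lem:coset}
Let $k\ge1$, and let $2\le a\le b$ be powers of two. There is a bipartite graph $F$ with sides $X$ and $Y$ and at most $b^{3k}$ vertices, in which all degrees in $X$ are $a$ and all degrees in $Y$ are $b$. Moreover, $Y$ can be colored with $b^k+1$ colors so that every non-backtracking walk of length $2,4,\dots,2k$ that starts in $Y$ ends at a vertex of a different color. In particular, $F$ has girth greater than $2k$.
\end{lemma}
\Proof
Choose $\tau\ne0$ with $\F_b(\tau)=\F_{b^k}$, and an additive subgroup $J\subseteq\F_b$ of order $a$. In $\mathrm{SL}_2(\F_{b^k})$ consider the subgroups
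$$P=\left\{\begin{pmatrix}1&y\\0&1\end{pmatrix}:y\in\F_b\right\},\qquad
Q=\left\{\begin{pmatrix}1&0\\ \tau z&1\end{pmatrix}:z\in J\right\}.$$
Let $Y$ be the set of cosets $gP$, and let $X$ be the set of cosets $gQ$. Each group element $g$ is an edge between $gP$ and $gQ$. The graph is simple because $P\cap Q$ is trivial. The group has fewer than $b^{3k}$ elements, which gives the bound on the number of vertices. Color $gP$ by the line spanned by $ge_1$, where $e_1=(1,0)^{\top}$. This is well defined because $P$ fixes $e_1$.

A non-backtracking walk of length $2\mu$ whose first edge is $g$ leads from $gP$ to $gWP$, where
$$W=Q_1P_1Q_2\cdots P_{\mu-1}Q_\mu$$
for nonidentity matrices $P_i\in P$ and $Q_i\in Q$. The two colors agree only if the second coordinate of $We_1$ is zero.

Treat $\tau$ as a variable, and apply the factors to $e_1$ from right to left. Just after the $i$th factor from $Q$, the first coordinate has degree less than $i$, and the second has degree exactly $i$ and no constant term. Indeed, this holds for $i=1$. The next factor from $P$ raises the first degree to exactly $i$, and the following factor from $Q$ raises the second to exactly $i+1$.

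So the second coordinate of $We_1$ is $\tau$ times a nonzero polynomial in $\tau$, over $\F_b$, of degree $\mu-1<k$. Since $\tau$ has degree $k$ over $\F_b$, this coordinate is nonzero.
\QED

\subsection{Arbitrary Oracles and Spanners}

Let $b$ be the largest power of two with $b^k+2\le\ell$. Then $b\ge2$ and $b\ge\ell^{1/k}/4$. Apply Lemma~\ref{lem:coset} with $a=b$. Use the colors as labels, and give all of $X$ one further label. The graph has at most $\ell^3\le n$ vertices. Take as many disjoint copies as fit in $n$ vertices, and pad with isolated vertices that have the label of $X$. The resulting graph $G$ has $m\ge nb/4=\Omega(n\ell^{1/k})$ edges.

Consider an edge $vu$ with $v\in X$ and $u\in Y$. We claim that
$$\dist(v,\lambda(u),G-vu)\ge2k+1.$$
A shorter path would have odd length at most $2k-1$. Placing the edge $uv$ in front of it would give a non-backtracking walk of length at most $2k$ between two vertices of the same color, contrary to Lemma~\ref{lem:coset}.

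Thus a vertex-label spanner of stretch less than $2k+1$ contains every edge of $G$, which is the lower bound in Theorem~\ref{thm:spanner}. For oracles we count as in \cite{TZ}. An oracle of stretch less than $2k+1$ for a spanning subgraph of $G$ reveals, through the query $(v,\lambda(u))$, whether $vu$ is present. The $2^m$ subgraphs therefore need distinct oracles, and one of these has $\Omega(m)$ bits. This proves Theorem~\ref{thm:size}.

\subsection{Hub Oracles}

We now prove Theorem~\ref{thm:hub}. Let $a=\rho t$, $b=\rho s$ and $R=7k\log_2b$, where $\rho=O(\log s)$ is a power of two with $\rho\ge2(R+1)$. Take the graph $F$ of Lemma~\ref{lem:coset} and discard its coloring. By its girth, shortest paths of length at most $k$ are unique. Put $n_i=a^{\lceil i/2\rceil}b^{\lfloor i/2\rfloor}$. A ball of radius $i$ contains at most $2n_i$ vertices of $Y$, and $n_k\ge an_{k-1}$.

\begin{lemma}\label{lem:random}
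There is a coloring $\psi$ of $Y$ with $n_k$ colors that has the following properties.
\begin{description}
\item[(i)] Each ball of radius $k$ contains at most $R$ vertices of each color.
\item[(ii)] For each $v\in X$ and each vertex $h$, at most $R$ neighbors $y$ of $v$ satisfy both $\dist(h,y)\ge k$ and the condition that $\psi(y)$ occurs within distance $k-1$ of $h$.
\end{description}
\end{lemma}
\Proof
Color uniformly at random. Each count in (i) is a sum of independent indicators with mean at most $2$. The same is true in (ii) once the colors within distance $k-1$ of $h$ are fixed, since $a\cdot2n_{k-1}/n_k\le2$. As $R\ge12$, the Chernoff bound shows that each count exceeds $R$ with probability at most $2^{-R}=b^{-7k}$. There are at most $2b^{6k}<b^{7k}$ counts.
\QED

Fix $\eta>0$ with $\alpha(1+\eta)<2k+1$. To each $y\in Y$ attach $b/a$ leaves by edges of weight $\eta$, and label them $(\psi(y),1),\dots,(\psi(y),b/a)$. The edges of $F$ have weight $1$, and its vertices get a dummy label. Since $|X|a=|Y|b$, we have $n\le3|X|$. Also
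$$\ell\le n_kb/a+1=\rho^k s^{\lfloor k/2\rfloor+1}t^{\lceil k/2\rceil-1}+1 .$$

Take a hub oracle with stretch $\alpha$ and lists of size at most $t$. Replacing a leaf hub by its neighbor, in all lists and in $T$, does not increase any answer for a vertex of $X$. So we may assume that all hubs lie in $F$.

Call an edge $vy$, with $v\in X$, \emph{exposed} if some $h\in\Hub(v)$ satisfies one of the following:
\begin{description}
\item[(a)] $\dist(h,y)<\dist(h,v)$ and $\dist(h,y)\le k-1$;
\item[(b)] $\dist(h,y)\ge k$, and $\psi(y)$ occurs within distance $k-1$ of $h$.
\end{description}
At a given $v$, one hub exposes at most one edge through (a), by the uniqueness of shortest paths. It exposes at most $R$ edges through (b), by (ii). So at most $t(R+1)\le a/2$ edges at $v$ are exposed. Hence there are at least $|X|b/2$ triples $(v,y,i)$ with $vy$ not exposed and $1\le i\le b/a$.

For such a triple, the query $(v,(\psi(y),i))$ has true distance $1+\eta$. Let $h$ be the hub that answers it, and charge the triple to the entry $(h,(\psi(y),i))\in T$. Some $y'$ of color $\psi(y)$ has $\dist(v,h)+\dist(h,y')<2k+1$. This sum is odd, so it is at most $2k-1$.

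If $\dist(v,h)\ge k$, then $\dist(h,y')\le k-1$, and $vy$ would be exposed through (a) or (b). Hence $\dist(v,h)\le k-1$. Since (a) fails, $\dist(h,y)=\dist(h,v)+1\le k$. So $v$ is the predecessor of $y$ on the unique shortest path from $h$, and the entry together with $y$ determines the triple. By (i), each entry is charged at most $R$ times. We conclude that $|T|\ge|X|b/(2R)\ge ns/3$.

\section{Optimal Vertex-Label Spanners}\label{sec:spanner}

In this section we prove the upper bound of Theorem~\ref{thm:spanner}. The first stage is the greedy algorithm of Alth\"ofer et al.\ \cite{ADDJS}, except that it postpones edges whose endpoints already have large neighborhoods. These neighborhoods play the role of the last-level clusters of Baswana and Sen \cite{BS}.

The second stage serves each label separately. The construction of \cite{Ch} adds a whole path from a cluster to a label. We add a single edge, and obtain the rest of the path by induction on the distance to the label.

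\subsection{The Construction}

\noindent{\bf Stage 1.} Start with $H=(V,\emptyset)$, and scan the edges in order of nondecreasing weight. When $e=xy$ is scanned, let $B_e(x)$ be the set of vertices that can be reached from $x$ with at most $k-1$ edges of the current $H$. Define $B_e(y)$ in the same way.
\begin{itemize}
\item If $H$ has a path from $x$ to $y$ with at most $2k-1$ edges, \emph{discard} $e$.
\item Otherwise, if both $B_e(x)$ and $B_e(y)$ have at least $\ell^{1-1/k}$ vertices, \emph{postpone} $e$.
\item Otherwise, add $e$ to $H$.
\end{itemize}
Every edge in $H$ at this time has weight at most $\omega(e)$. Therefore
\begin{equation}\label{eq:ball}
\dist(x,z,H)\le(k-1)\,\omega(e)\qquad\mbox{for all } z\in B_e(x).
\end{equation}

\noindent{\bf Stage 2.} For each label $\lambda$, consider both orientations $(x,y)$ of every postponed edge, and put
$$\key(x,y)=k\,\omega(xy)+(2k-1)\dist(y,\lambda).$$
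Scan these pairs in order of nondecreasing key. \emph{Select} $(x,y)$ if $B_{xy}(x)$ is disjoint from $B_{x'y'}(x')$ for every pair $(x',y')$ already selected for $\lambda$. Add the edges of all selected pairs to $H$.

Both stages clearly run in polynomial time.

\subsection{Size and Stretch}

\begin{lemma}\label{lem:sp-size}
The graph $H$ has at most $n(2\ell^{1/k}+1)$ edges.
\end{lemma}
\Proof
Let $q=\lceil\ell^{1/k}\rceil$. Stage 1 creates no cycle with at most $2k$ edges. Suppose that it adds more than $qn$ edges. Then some nonempty subgraph $H'$ formed by these edges has minimum degree at least $q+1$. Let $e=xy$ be the edge of $H'$ that was added last.

In $H'-e$ all degrees are at least $q$, and all degrees other than those of $x$ and $y$ are at least $q+1$. By the girth, a non-backtracking walk of $k-1$ edges from $x$ in $H'-e$ neither returns to $x$ nor visits $y$, and distinct walks of this kind have distinct endpoints. Hence $|B_e(x)|\ge q^{k-1}\ge\ell^{1-1/k}$. The same holds for $y$, so $e$ would not have been added. This contradiction shows that Stage 1 adds at most $qn$ edges.

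In Stage 2, the pairs selected for one label have disjoint sets, each of size at least $\ell^{1-1/k}$. So this stage adds at most $\ell\cdot n/\ell^{1-1/k}=n\ell^{1/k}$ edges.
\QED

\begin{lemma}\label{lem:sp-stretch}
For every vertex $x$ and label $\lambda$, $\dist(x,\lambda,H)\le(2k-1)\dist(x,\lambda)$.
\end{lemma}
\Proof
Fix $\lambda$, and use induction on the vertices in order of their distance to $\lambda$. The claim is trivial when this distance is zero or infinite. Otherwise let $xy$ be the first edge of a shortest path from $x$ to $\lambda$, so that $\dist(x,\lambda)=\omega(xy)+\dist(y,\lambda)$.

If $xy$ was added or discarded in Stage 1, then $\dist(x,y,H)\le(2k-1)\omega(xy)$. The claim follows from the induction hypothesis for $y$.

Suppose that $xy$ was postponed. Then some pair $(x',y')$ selected for $\lambda$, possibly $(x,y)$ itself, has $\key(x',y')\le\key(x,y)$ and $B_{xy}(x)\cap B_{x'y'}(x')\ne\emptyset$. Since
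$$(2k-1)\dist(y',\lambda)<\key(x',y')\le\key(x,y)\le(2k-1)\dist(x,\lambda),$$
the induction hypothesis applies to $y'$. Walk from $x$ to a vertex in the intersection, then to $x'$, then across $x'y'$, and then to $\lambda$. By (\ref{eq:ball}),
\begin{align*}
\dist(x,\lambda,H)&\le(k-1)\omega(xy)+(k-1)\omega(x'y')+\omega(x'y')+(2k-1)\dist(y',\lambda)\\
&=(k-1)\omega(xy)+\key(x',y')\\
&\le(k-1)\omega(xy)+\key(x,y)\ =\ (2k-1)\dist(x,\lambda).
\end{align*}
\QED

Lemmas~\ref{lem:sp-size} and~\ref{lem:sp-stretch} complete the proof of Theorem~\ref{thm:spanner}.

\end{document}
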